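# A short proof of the Kapovich–Millson universality theorem for 3-manifold groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich and Millson proved that every affine scheme of finite type over $\mathbb Q$ occurs, near any rational point and up to a factor $PO(3)^k$, as an open subscheme of the $PO(3)$-representation scheme of a closed 3-manifold group. We give a short direct proof. Its only tools are quaternion multiplication and van Kampen's theorem.

## 1. Introduction

Let $G=PO(3)=SO(3)$ be the group scheme over $\mathbb Q$ attached to the sum of three squares. For a finitely presented group $\Gamma$, the affine scheme $\operatorname{Hom}(\Gamma,G)$ has as its $A$-points the homomorphisms $\Gamma\to G(A)$. Here and below, $A$ is an arbitrary commutative $\mathbb Q$-algebra. The group $G$ acts on this scheme by conjugation.

**Theorem** (Kapovich–Millson [5, Theorem 1.1]). *Let $X$ be an affine scheme of finite type over $\mathbb Q$, and let $x\in X(\mathbb Q)$. Then there exist:*

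1. *an open subscheme $X'\subset X$ containing $x$;*
2. *a closed 3-manifold $M$, with fundamental group $\pi$;*
3. *a representation $\rho_0:\pi\to G(\mathbb R)$ with dense image;*
4. *an open $G$-invariant subscheme $R'\subset\operatorname{Hom}(\pi,G)$ containing $\rho_0$, and a closed subscheme $R'_c\subset R'$ which is a cross-section, meaning that the action map $G\times R'_c\to R'$ is an isomorphism;*
5. *an isomorphism of $\mathbb Q$-schemes $f:R'\to G^k\times X'$, for some $k$, with $f(\rho_0)=(1,x)$.*

### Previous work

The only proof I know of is the one in [5]. It has four main ingredients:

- the scheme-theoretic form [4] of Mnëv's universality theorem [6] for projective arrangements;
- an identification of realization schemes of arrangements with schemes of representations of Coxeter groups, adapted from the long proof of [4, Theorem 12.14];
- a study of the rigidity and stability of these representations, which produces the cross-section;
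- the theorem of Panov and Petrunin [7] that every finitely presented group is the fundamental group of the underlying space of a closed hyperbolic 3-orbifold whose only topological singularities are cones over $\mathbb{RP}^2$.

Among related results, Rapinchuk [8] realizes affine varieties in $SL_n$-character varieties, with $n$ depending on the variety, using groups with property (T). Explicit non-reduced character schemes of 3-manifolds appear in [2, 3].

### What is new

The contribution of this paper is a proof that uses none of the four ingredients.

The first three are replaced by one explicit group presentation (§3). Its main device is that a relation $w^2=1$ imposes, on an open subscheme, the single scalar equation "the quaternion $w$ has real part zero". Three such relations produce an orthonormal frame, which gives the cross-section by a formula. Three quaternion identities then encode the equations of $X$. The fourth ingredient is replaced by a short cut-and-paste construction without hyperbolic geometry (§4).

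The proof also gives slightly more. The objects $X'$, $M$, $R'$, $R'_c$ and $f$ do not depend on $x$, and $X'$ contains every real point of $X$. The $SL(2)$ version follows in a few lines (§6).

### Borrowed ideas

Breaking equations into single additions and multiplications goes back to von Staudt and underlies [4, 6]. Realizing a group by coning off the boundary tori of a link exterior is due to Aitchison [1]. According to [7], he also announced that cones over $\mathbb{RP}^2$ suffice, so I claim no priority for that fact. Removing such cones, pairing the resulting projective planes, and using that killing torsion is an open condition are ideas from [5].

## 2. Quaternions and half-turns

Write a quaternion as $q=s+v$, where $s=\operatorname{Re}q$ and $v=v_1\mathbf i+v_2\mathbf j+v_3\mathbf k$. We identify pure quaternions with column vectors, so that $uv=-u\cdot v+u\times v$.

We use the classical description of rotations by quaternions. Invertible quaternions modulo scalars form a group scheme, namely the open subscheme $\{s^2+v\cdot v\neq0\}$ of $\mathbb P^3_{\mathbb Q}$. Its conjugation action on pure quaternions identifies it with $G$. We write $[q]$ for the class of $q$. For $g\in G$ we have
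$$g\,[s+v]\,g^{-1}=[s+gv].$$

Let $J=\{s=0\}\subset G$ be the closed subscheme of half-turns, and let $U=\{s\ne0\}$ be its open complement. Both are invariant under conjugation. The points of $U(A)$ are the classes $[1+v]$ with $v\in A^3$ and $1+v\cdot v\in A^\times$, and the class determines $v$.

**Lemma 1.** *The subscheme $\{g^2=1\}$ of $G$ is the disjoint union of the reduced point $\{1\}$ and $J$. In particular, both are open subschemes of it.*

*Proof.* Since
$$(s+v)^2=(s^2-v\cdot v)+2sv, \tag{1}$$
this subscheme is defined by the equations $sv=0$. The open sets $\{s\neq0\}$ and $\{v\ne0\}$ cover $G$. On the first the equations say $v=0$, and on the second they say $s=0$. ∎

We will use the component $J$ to impose equations, and the component $\{1\}$ to kill projective planes.

## 3. From equations to a group

**Lemma 2.** *There are an integer $n$ and sets $L,P\subset\{0,\dots,n\}^3$ such that $X$ is isomorphic to the subscheme of $\mathbb A^{n+1}_{\mathbb Q}$ defined by*
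$$t_0=0,\qquad t_a+t_b+t_c=1\ \text{ for }(a,b,c)\in L,\qquad t_at_b=t_c\ \text{ for }(a,b,c)\in P, \tag{2}$$
*and one of the coordinates is identically $2$ on this subscheme.*

*Proof.* Define $X$ by finitely many equations $p=0$ with $p\in\mathbb Z[t_1,\dots,t_N]$. Adjoin a variable $t_0$ and the equation $t_0=0$.

If $t_a,t_b$ are existing variables, then adjoining a new variable $t_c$ together with one equation $t_c=1-t_a-t_b$ or $t_c=t_at_b$ does not change the scheme. Since
$$1=1-0-0,\qquad -y=1-1-y,\qquad y+z=1-(1-y-z)-0,$$
finitely many such steps produce a variable equal to any prescribed integer polynomial. Do this for the constant $2$ and for each $p$. If $t_c$ is the variable obtained for $p$, replace the equation $p=0$ by $t_0t_0=t_c$. ∎

From now on $X$ is given by (2). Let $X'\subset X$ be the open subscheme on which $1+t_a^2+t_b^2+t_c^2$ is invertible for all $a,b,c$. It contains every real point of $X$, and in particular $x$.

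We define a group $\Gamma$ with generators $\alpha$, $\beta$ and $g_{abc}$, for $0\le a,b,c\le n$. Their intended values are
$$\alpha\mapsto[1+\mathbf i],\qquad \beta\mapsto[1+\mathbf j],\qquad g_{abc}\mapsto[1+t_a\mathbf i+t_b\mathbf j+t_c\mathbf k]. \tag{3}$$
Let $W$ be the following set of words:

- **(W1)** $\alpha^2$, $\ \beta^2$, $\ \alpha^2\beta^2$;
- **(W2)** $g_{abc}\,g_{a00}^{-1}\,\alpha^2$, for all $a,b,c$;
- **(W3)** $g_{abc}\,\alpha\beta$, for $(a,b,c)\in L$.

The relations of $\Gamma$ are $w^2=1$ for $w\in W$, together with:

- **(E1)** $g_{000}=1$, and $(\alpha\beta)\,g_{abc}\,(\alpha\beta)^{-1}=g_{cab}$ for all $a,b,c$;
- **(E2)** $g_{a00}\,g_{0b0}=g_{abc}$, for $(a,b,c)\in P$.

Let $R\subset\operatorname{Hom}(\Gamma,G)$ be the subscheme of representations that send every generator into $U$ and every $w\in W$ into $J$. It is $G$-invariant, and it is open by Lemma 1. Points of $J$ square to $1$. Hence an $A$-point of $R$ is simply an assignment of points of $U(A)$ to the generators that satisfies (E1) and (E2) and sends $W$ into $J(A)$.

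**Proposition 3.**

(a) *There is a morphism $h:R\to G$ with $h(g\rho g^{-1})=g\,h(\rho)$.*

(b) *Formula (3) defines an isomorphism from $X'$ onto the fibre $S=h^{-1}(1)$.*

(c) *Every real point of $S$ has dense image in $G(\mathbb R)$.*

*Proof.* (a) Suppose $\rho(\alpha)=[1+u]$ and $\rho(\beta)=[1+v]$. By (1), $\rho(\alpha^2)$ lies in $J$ if and only if $u\cdot u=1$, and then $\rho(\alpha^2)=[u]$. The same holds for $\beta$ and $v$. Given this, $\rho(\alpha^2\beta^2)=[uv]$ lies in $J$ if and only if $u\cdot v=0$.

Thus (W1) says exactly that $u,v$ are orthonormal. For $\rho\in R(A)$, let $h(\rho)\in SO(3)(A)$ be the matrix with columns $u,\ v,\ u\times v$. Conjugating $\rho$ by $g$ multiplies each column by $g$.

(b) Let $\rho\in S(A)$. Then $u=\mathbf i$ and $v=\mathbf j$, so
$$\rho(\alpha^2)=[\mathbf i],\qquad \rho(\alpha\beta)=[1+\mathbf i+\mathbf j+\mathbf k].$$
The second rotation permutes the basis cyclically: $\mathbf i\mapsto\mathbf j\mapsto\mathbf k\mapsto\mathbf i$. We use three identities, in which $q=1+y_1\mathbf i+y_2\mathbf j+y_3\mathbf k$:
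$$\operatorname{Re}\big(q\,(1-t\mathbf i)\,\mathbf i\big)=t-y_1, \tag{4}$$
$$\operatorname{Re}\big(q\,(1+\mathbf i+\mathbf j+\mathbf k)\big)=1-y_1-y_2-y_3, \tag{5}$$
$$(1+y_1\mathbf i)(1+y_2\mathbf j)=1+y_1\mathbf i+y_2\mathbf j+y_1y_2\mathbf k. \tag{6}$$

Let $\xi_{abc}\in A$ be the coefficient of $\mathbf i$ in the representative of $\rho(g_{abc})$ with real part $1$. Put $t_a=\xi_{a00}$. By (E1), we have $t_0=0$ and
$$\rho(g_{abc})=[1+\xi_{abc}\mathbf i+\xi_{bca}\mathbf j+\xi_{cab}\mathbf k].$$

First apply (W2) with $a=0$. Since $g_{000}=1$, identity (4) with $t=0$ gives $\xi_{0bc}=0$ for all $b,c$. Hence $\rho(g_{a00})=[1+t_a\mathbf i]$, whose inverse is $[1-t_a\mathbf i]$.

Now (W2) for general $a$ says, by (4), that $\xi_{abc}=t_a$. Therefore $\rho$ has the form (3), for a unique tuple $(t_a)$ with $t_0=0$ and with all $1+t_a^2+t_b^2+t_c^2$ invertible.

Conversely, for any such tuple, the same formulas show that the assignment (3) satisfies (W1), (W2) and (E1). The remaining conditions are these:

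- by (5), condition (W3) is equivalent to $t_a+t_b+t_c=1$ for $(a,b,c)\in L$;
- by (6), condition (E2) is equivalent to $t_at_b=t_c$ for $(a,b,c)\in P$.

So (3) is a bijection $X'(A)\to S(A)$ for every $\mathbb Q$-algebra $A$, natural in $A$. It is therefore an isomorphism of $\mathbb Q$-schemes.

(c) Since some $t_a$ equals $2$, the image contains $[1+2\mathbf i]$ and $[1+2\mathbf j]$. These are rotations about perpendicular axes through an angle $\varphi$ with $2\cos\varphi=-6/5$. This number is not an algebraic integer, so both rotations have infinite order. The closure of the image therefore contains all rotations about these two axes, and those generate $G(\mathbb R)$. ∎

## 4. From a group to a 3-manifold

Write $F_d$ for the free group of rank $d$.

**Lemma 4.** *Let $\Gamma$ be a group presented with $d$ generators and $m$ relators. There are a closed connected 3-manifold $M$ and elements $\theta_1,\dots,\theta_{4m}\in\pi_1(M)$ with $\theta_l^2=1$ such that*
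$$\pi_1(M)/\langle\!\langle\theta_1,\dots,\theta_{4m}\rangle\!\rangle\;\cong\;\Gamma*F_{2m}.$$

*Proof.* The connected sum of $d$ copies of $S^1\times S^2$ is orientable and has fundamental group $F_d$. Represent the conjugacy classes of the relators by $m$ disjoint smoothly embedded circles, and remove open tubular neighbourhoods of these circles. The result $E$ is bounded by $m$ tori. Killing the meridians in $\pi_1(E)$ gives back $F_d$. Killing the longitudes as well, and so the whole fundamental groups of the tori, gives $\Gamma$.

Let $T=\mathbb R^2/\mathbb Z^2$, and let
$$C=\big(T\times[-1,1]\big)\big/\big((z,s)\sim(-z,-s)\big).$$
The involution has four fixed points, near each of which it is the map $-\mathrm{id}$ of $\mathbb R^3$. So $C$ is a 3-manifold bounded by one torus, except at four interior points whose neighbourhoods are cones over $\mathbb{RP}^2$. Moreover, $C$ deformation retracts onto $T/\pm1\cong S^2$, so it is simply connected.

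Glue a copy of $C$ to each boundary torus of $E$. By van Kampen's theorem, the resulting space $Y$ has $\pi_1(Y)=\Gamma$.

Remove from $Y$ open cone neighbourhoods of its $4m$ singular points. This leaves a compact connected 3-manifold $Y'$ bounded by $4m$ projective planes. Let $\theta_l\in\pi_1(Y')$ be the image of the generator of the fundamental group of the $l$-th plane. Then $\theta_l^2=1$. Putting the cones back shows that $\pi_1(Y')/\langle\!\langle\theta_1,\dots,\theta_{4m}\rangle\!\rangle=\Gamma$.

Finally, obtain $M$ from $Y'$ by identifying the $l$-th plane with the $(l+2m)$-th, for $1\le l\le2m$. By van Kampen's theorem, $\pi_1(M)$ is obtained from $\pi_1(Y')$ by adding generators $\tau_1,\dots,\tau_{2m}$ and relations $\tau_l\theta_l\tau_l^{-1}=\theta_{l+2m}$. Killing all the $\theta_l$ makes these relations trivial and leaves $\Gamma*F_{2m}$. ∎

## 5. Proof of the theorem

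Take $X'$, $\Gamma$, $R$, $h$ and $S$ from §3. Let $M$ be the manifold given by Lemma 4 for $\Gamma$, and let $\pi=\pi_1(M)$.

Evaluation at $\theta_l$ maps $\operatorname{Hom}(\pi,G)$ to the scheme $\{g^2=1\}$. By Lemma 1, the conditions $\rho(\theta_1)=\dots=\rho(\theta_{4m})=1$ therefore define an open subscheme of $\operatorname{Hom}(\pi,G)$. By Lemma 4, this subscheme is
$$\operatorname{Hom}(\Gamma*F_{2m},G)=\operatorname{Hom}(\Gamma,G)\times G^{2m},$$
with $G$ acting by conjugation on every factor. Put
$$R'=R\times G^{2m},\qquad R'_c=S\times G^{2m}.$$
Then $R'$ is open and $G$-invariant in $\operatorname{Hom}(\pi,G)$.

Regard $h$ as a morphism on $R'$ through the first factor. Then $R'_c=h^{-1}(1)$ is closed in $R'$. By Proposition 3(a), the action map $G\times R'_c\to R'$ has the inverse
$$\rho\longmapsto\big(h(\rho),\ h(\rho)^{-1}\rho\,h(\rho)\big).$$
So $R'_c$ is a cross-section. Combining this with Proposition 3(b) gives an isomorphism over $\mathbb Q$,
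$$f:\ R'\ \cong\ G\times S\times G^{2m}\ \cong\ G^{2m+1}\times X'.$$

Let $\rho_0=f^{-1}(1,x)$. It has the same image as the point of $S$ corresponding to $x$, and this image is dense in $G(\mathbb R)$ by Proposition 3(c). This proves all five assertions, with $k=2m+1$. ∎

## 6. The $SL(2)$ version

This section is not needed for the theorem. It recovers [5, Corollary 1.3], with the target $G^k\times X'$ that the proof in [5, §7] produces.

Let $\tilde G$ be the group scheme of quaternions of norm one. Then $\tilde G(\mathbb R)=SU(2)$ and $\tilde G_{\mathbb C}\cong SL(2)$, and $\tilde G\to G$ is an étale double cover with kernel $\{\pm1\}$.

**Corollary.** *For $X'$ and $x$ as above, there are a closed 3-manifold group $\tilde\pi$, an open invariant subscheme $\tilde R'\subset\operatorname{Hom}(\tilde\pi,\tilde G)$, and a regular étale covering $\tilde R'\to G^k\times X'$ with group $(\mathbb Z/2)^r$, for some $r$. The fibre over $(1,x)$ contains a representation with dense image in $SU(2)$. Every complex point of $\tilde R'$ has Zariski dense image.*

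*Proof.* In $\tilde G$ the equation $q^2=1$ is equivalent to $q=\bar q$. So it defines exactly the kernel $\{\pm1\}$, which consists of two reduced points.

The presentation of $\Gamma$ in §3 has $d$ generators and $m$ relators, say. Define $\tilde\Gamma$ by replacing each relator with its square. Then $\operatorname{Hom}(\tilde\Gamma,\tilde G)$ is the preimage of $\operatorname{Hom}(\Gamma,G)$ under the covering $\tilde G^d\to G^d$. Let $\tilde R$ be the preimage of $R$.

Apply Lemma 4 to $\tilde\Gamma$ to obtain $\tilde\pi$. As in §5, $\tilde R'=\tilde R\times\tilde G^{2m}$ is open and invariant in $\operatorname{Hom}(\tilde\pi,\tilde G)$. It covers $R\times G^{2m}\cong G^k\times X'$ with group $(\mathbb Z/2)^{d+2m}$.

Since $SU(2)\to G(\mathbb R)$ is onto, the point $(1,x)$ has a real lift. The closure of its image surjects onto $G(\mathbb R)$, so it is three-dimensional and equals $SU(2)$. The image of any complex point projects to a group containing a conjugate of $\langle[1+2\mathbf i],[1+2\mathbf j]\rangle$. That group is Zariski dense in $G$, so the image is Zariski dense in $\tilde G$. ∎
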